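\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pos}{\mathbf{Pos}}
\newcommand{\seq}{\subseteq}
\DeclareMathOperator{\Syn}{Syn}
\DeclareMathOperator{\Rec}{Rec}
\DeclareMathOperator{\sgn}{sgn}

\title{Eilenberg Theorems Without Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ad\'amek, Milius, Myers and Urbat proved an Eilenberg theorem for monoids in a variety $\D$ of (ordered) algebras. They assume that $\D$ is locally finite and entropic, has surjective epimorphisms, and is dual to another variety on finite algebras. We remove all four assumptions: it suffices that the algebra of outputs is an injective cogenerator, and slightly less will do. For semimodules over any commutative semiring we show that our conditions are also necessary. In particular, Reutenauer's variety theorem holds over a commutative noetherian ring iff the ring is quasi-Frobenius. We also prove the conjecture that the duality framework yields only finitely many Eilenberg theorems for each finite set of outputs, and we classify the entropic ones with two outputs.
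\end{abstract}

\section{Introduction}

Eilenberg's theorem \cite{E} matches pseudovarieties of finite monoids with those classes of regular languages that are closed under
\begin{itemize}
\item[(a)] the boolean operations,
\item[(b)] left and right derivatives, and
\item[(c)] preimages of morphisms between free monoids.
\end{itemize}
Changing the operations in (a) changes the algebraic side: Pin \cite{Pin} arrived at ordered monoids, Pol\'ak \cite{Pol} at idempotent semirings, and Reutenauer \cite{Reu}, who treated rational series over a field, at finite-dimensional algebras. Ad\'amek, Milius, Myers and Urbat \cite{AMMU} explained these results by their Generalized Eilenberg Theorem for monoids in a variety $\D$ of algebras or ordered algebras. It requires that $\D$ be locally finite and entropic, have surjective epimorphisms, and be \emph{predual} to a locally finite variety $\C$, meaning that the categories of finite algebras are dual. The operations in (a) are then those of $\C$.

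In this paper we determine how much of that is needed. We take any variety $\D$ and any algebra $O\in\D$ of outputs, and use as operations in (a) all morphisms $O^n\to O$ of $\D$. Finite algebras are replaced by a chosen class of \emph{small} algebras, for instance the finite-dimensional vector spaces. Call $O$ an \emph{injective cogenerator} if every small algebra embeds into some $O^n$, and morphisms from small subalgebras of $O^n$ to $O$ extend to $O^n$. We prove the

\medskip
\noindent\textbf{Eilenberg Theorem Without Duality.} If $O$ is an injective cogenerator, then varieties of $O$-valued behaviors correspond bijectively to pseudovarieties of small $\D$-monoids.
\medskip

\noindent This contains the theorem of \cite{AMMU}, including its version for Moore automata. It also covers Reutenauer's theorem over infinite fields, and gives correspondences for algebras over every commutative noetherian ring and for distributive lattice-ordered monoids. We derive it from a correspondence that has no hypothesis on $O$ at all (Theorem~\ref{T:all}).

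The harder question is the converse: does an Eilenberg theorem force $O$ to be an injective cogenerator? We show that it does for modules over commutative rings, for finite semimodules over commutative semirings, for finite posets, and for finite algebras in any entropic variety when there are two outputs. In general it does not (Example~\ref{E:exotic}). The reason is that only certain \emph{balanced} algebras need to be cogenerated. We prove the theorem under this weaker hypothesis, and for semimodules the resulting criterion is exact in all cases (Theorem~\ref{T:semi}).

Finally, the authors of \cite{AMMU} expected that their framework contains only finitely many Eilenberg theorems for each finite set of outputs. We prove this (Theorem~\ref{T:finite}), and show that for two outputs there are exactly nine up to symmetry, even if no duality is assumed (Theorem~\ref{T:two}).

\medskip
\noindent\emph{Related Work.}
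The closest successor of \cite{AMMU} is the theorem of Urbat, Ad\'amek, Chen and Milius \cite{UACM}, which builds on Boja\'nczyk \cite{Boj} and replaces monoids by algebras for a monad. It keeps local finiteness, surjective epimorphisms and preduality. Salamanca \cite{Sal} defines varieties of languages as duals of equational theories, and Blumensath \cite{Blu} works with monads on posets. These papers vary the kind of algebra, which we do not. Birkmann, Milius and Urbat \cite{BMU} drop (a) entirely and use two-sorted recognizers. For $\D=\Pos$ and $O$ a complete lattice, a correspondence is due to Inoue and Komatsu \cite{IK}. We know of no earlier necessary conditions.

Several of our tools are borrowed. Syntactic $\D$-monoids come from \cite{AMU}; see also \cite{BCS}. Lemma~\ref{L:div} is Eilenberg's division argument. That injectivity lets one replace partial by total operations is familiar from natural duality theory \cite{CD}. In the converse we use products of commutators to control substitutions by $1$, as in the theory of polynomial identities \cite{Dre}, and words that admit few substitutions, as in the study of monoid varieties \cite{GLV}. Theorem~\ref{T:finite} rests on a theorem of Burris and Willard \cite{BW}.

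\section{Outputs, Monoids and Behaviors}

This section introduces the data of an Eilenberg theorem and the two lattices to be compared.

\subsection{Small algebras}

We treat unordered algebras as discretely ordered, so that $\le$ means equality for them. Empty algebras are ignored. A \emph{quotient} is a surjective morphism and an \emph{embedding} is an order-reflecting one. We put
\[ \ker h=\{(x,y): h(x)\le h(y)\}. \]
A morphism $h$ factorizes through a quotient $e$ iff $\ker e\seq\ker h$. A variety is \emph{entropic} if each of its operations is a morphism $A^n\to A$.

\begin{assumptions}
Throughout the paper we fix
\begin{itemize}
\item[(i)] a finitary variety $\D$ of algebras or ordered algebras;
\item[(ii)] a class of finitely generated algebras of $\D$, called \emph{small}, closed under subalgebras, quotients and finite products;
\item[(iii)] an algebra $O$ in $\D$, not necessarily small.
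\end{itemize}
\end{assumptions}

The finite algebras always satisfy (ii). So do the finitely generated modules over a noetherian ring.

\begin{definition}
An algebra $A$ is \emph{separated} if it embeds into a finite power of $O$. It is \emph{balanced} if it has generators $a_1,\dots,a_m$ such that, for all terms $p$ and $q$, the relation $p(a_1,\dots,a_m)\le q(a_1,\dots,a_m)$ implies $p(a,\dots,a)\le q(a,\dots,a)$ for all $a\in A$. We consider three conditions:
\begin{itemize}
\item[(I)] every morphism from a small subalgebra of $O^n$ to $O$ extends to $O^n$, for all $n\ge0$;
\item[(C)] every small algebra is separated;
\item[(B)] every balanced small algebra is separated.
\end{itemize}
We call $O$ an \emph{injective cogenerator} if (I) and (C) hold.
\end{definition}

\subsection{$\D$-Monoids}

A \emph{$\D$-monoid}, or \emph{monoid} for short, is an algebra of $\D$ with a monoid structure whose left and right translations are morphisms of $\D$. Monoid morphisms preserve both structures. A \emph{pseudovariety} is a class of small monoids closed under submonoids, quotients and finite products. The pseudovariety generated by a class consists of the quotients of submonoids of finite products of its members.

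The $\D$-monoids form a variety of (ordered) algebras, so each finite alphabet $\Sigma$ has a free monoid $F\Sigma$. Every monoid morphism from $F\Sigma$ lifts along every surjective monoid morphism, and every small monoid is a quotient of some $F\Sigma$. The subalgebra of $F\Sigma$ generated by the words is closed under multiplication, hence is all of $F\Sigma$. If $\D$ is entropic, then the free algebra on an ordinary monoid is a $\D$-monoid, and $F\Sigma$ is the free algebra on $\Sigma^*$ \cite{AMMU}.

\subsection{Behaviors}

A \emph{behavior} over $\Sigma$ is a morphism $L:F\Sigma\to O$ of $\D$. It is determined by its values on words. A monoid $M$ \emph{recognizes} $L$ if $L=ph$ for a monoid morphism $h:F\Sigma\to M$ and a morphism $p:M\to O$ of $\D$. We call $L$ \emph{recognizable} if some small monoid recognizes it.

\begin{definition}
A \emph{variety of behaviors} $V$ assigns to each finite alphabet $\Sigma$ a set $V\Sigma$ of recognizable behaviors over $\Sigma$, closed under
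\begin{itemize}
\item[(a)] \emph{operations} $t\langle L_1,\dots,L_n\rangle$, where $n\ge 0$ and $t:O^n\to O$ is a morphism of $\D$;
\item[(b)] \emph{derivatives} $u^{-1}Lv^{-1}:x\mapsto L(uxv)$ for $u,v\in\Sigma^*$;
\item[(c)] \emph{preimages} $Lf$ under monoid morphisms $f:F\Delta\to F\Sigma$.
\end{itemize}
It is \emph{saturated} if $V\Sigma$ contains every behavior $L$ such that $\bigcap_{i=1}^n\ker L_i\seq\ker L$ for some $n\geq 0$ and $L_i\in V\Sigma$.
\end{definition}

For any morphism $\lambda:F\Sigma\to A$ of $\D$, consider the pairs $(x,y)$ with $\lambda(uxv)\le\lambda(uyv)$ for all words $u,v$. Since words generate $F\Sigma$, the inequality then holds for all $u,v\in F\Sigma$. These pairs therefore form the kernel of a quotient monoid
\[ e_\lambda:F\Sigma\twoheadrightarrow\Syn\lambda, \]
the \emph{syntactic monoid} of $\lambda$. Clearly $\lambda$ factorizes through $e_\lambda$. If $h$ is a monoid morphism with $\ker h\seq\ker\lambda$, then $\ker h\seq\ker e_\lambda$. Hence a behavior $L$ is recognized by a member of a pseudovariety $W$ iff $\Syn L\in W$.

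\begin{lemma}\label{L:syn}
If $\Syn L$ is small, there is a finite set $U\seq\Sigma^*$ with $\ker e_L=\bigcap_{u,v\in U}\ker(u^{-1}Lv^{-1})$. In particular, $\Syn L$ is separated.
\end{lemma}

\begin{proof}
Choose a finite $U$ such that $e_L[U]$ generates the algebra $\Syn L$, and write $L=pe_L$. If $(x,y)$ lies in the intersection, then $p(s\,e_L(x)\,s')\le p(s\,e_L(y)\,s')$ for all $s,s'\in e_L[U]$. Both sides are morphisms in $s$ and in $s'$, so this holds for all $s,s'\in\Syn L$. Thus $(x,y)\in\ker e_L$. The other inclusion is trivial.
\end{proof}

\section{The Eilenberg Theorem Without Duality}

For a pseudovariety $W$, let $\Rec W$ consist of the behaviors recognized by members of $W$. This is a saturated variety. Indeed, derivatives and preimages of $L$ are recognized by every monoid that recognizes $L$. Moreover, if each $L_i$ factorizes through $h_i:F\Sigma\to M_i$ and $\bigcap_i\ker L_i\seq\ker L$, then the image of $\langle h_1,\dots,h_n\rangle$ recognizes $L$. This also gives closure under operations.

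For a variety $V$, let $\Syn V$ be the pseudovariety generated by the syntactic monoids of its behaviors.

\begin{lemma}\label{L:div}
For every monoid morphism $h:F\Sigma\to M$ with $M\in\Syn V$ there are $K_1,\dots,K_r\in V\Sigma$ with $\bigcap_k\ker K_k\seq\ker h$.
\end{lemma}

\begin{proof}
The monoid $M$ is a quotient of a submonoid $N$ of a product $\prod_{i=1}^n\Syn L_i$ with $L_i\in V\Sigma_i$. Lift $h$ to $N$, and lift the $i$-th component of the result along $e_{L_i}$ to $f_i:F\Sigma\to F\Sigma_i$. Then $\bigcap_i\ker(e_{L_i}f_i)\seq\ker h$. By Lemma~\ref{L:syn}, each $\ker(e_{L_i}f_i)$ is the intersection of the kernels of finitely many behaviors $(u^{-1}L_iv^{-1})f_i$, and these lie in $V\Sigma$.
\end{proof}

\begin{theorem}\label{T:all}
For every $O$, the maps $\Syn$ and $\Rec$ are mutually inverse order isomorphisms between the saturated varieties of behaviors and the pseudovarieties generated by separated monoids.
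\end{theorem}

\begin{proof}
Both maps are monotone, and $\Syn V$ is generated by separated monoids by Lemma~\ref{L:syn}. Always $V\seq\Rec\Syn V$, and for saturated $V$ equality holds by Lemma~\ref{L:div}.

Always $\Syn\Rec W\seq W$. Let $M\in W$ have an embedding $\langle p_1,\dots,p_n\rangle:M\to O^n$. Choose a quotient $h:F\Sigma\twoheadrightarrow M$ and put $L_i=p_ih$. Then $\bigcap_i\ker e_{L_i}\seq\bigcap_i\ker L_i=\ker h$, so $M$ is a quotient of a submonoid of $\prod_i\Syn L_i$. Thus $\Syn\Rec W$ contains all separated members of $W$.
\end{proof}

We say that the \emph{Eilenberg property} holds if $\Rec$ is an isomorphism from the lattice of all pseudovarieties onto the lattice of all varieties of behaviors. By Theorem~\ref{T:all} and the identity $\Rec\Syn\Rec W=\Rec W$, it is equivalent to the conjunction of
\begin{itemize}
\item[(S)] every variety of behaviors is saturated, and
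\item[(G)] every pseudovariety is generated by separated monoids.
\end{itemize}

\begin{theorem}[Eilenberg Theorem Without Duality]\label{T:main}
Condition \textup{(I)} implies \textup{(S)}, and \textup{(B)} implies \textup{(G)}. In particular, the Eilenberg property holds whenever $O$ is an injective cogenerator.
\end{theorem}

\begin{proof}
Assume (I), and let $\bigcap_{i=1}^n\ker L_i\seq\ker L$ with $L_i\in V\Sigma$. The image $A\seq O^n$ of $\langle L_1,\dots,L_n\rangle$ is a quotient of a subalgebra of $\prod_i\Syn L_i$, hence small. We have $L=g\langle L_1,\dots,L_n\rangle$ for some $g:A\to O$. Extending $g$ to $O^n$ shows that $L\in V\Sigma$.

Assume (B), and let $h:F\Sigma\twoheadrightarrow M$ be a quotient with $M\in W$. Let $h_0:F\Sigma\to M$ send every letter to $1$, and let $N\seq M\times M$ be the image of $\langle h,h_0\rangle$. Then $N\in W$, and $M$ is a quotient of $N$. As an algebra, $N$ is generated by finitely many elements $(h(w),1)$ with $w\in\Sigma^*$. A relation $p\le q$ between them gives $p(1,\dots,1)\le q(1,\dots,1)$ in $M$. Multiplying by $x\in M$ gives $p(x,\dots,x)\le q(x,\dots,x)$, which then also holds for all $x\in N$. So $N$ is balanced, and therefore separated.
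\end{proof}

The next proposition, proved in the appendix, shows that the Generalized Eilenberg Theorem of \cite{AMMU} is a special case.

\begin{proposition}\label{P:predual}
Let $\C$ and $\D$ be predual locally finite varieties, with $\C$ unordered and epimorphisms in $\D$ surjective. Let the finite algebras be small, and let $O\in\D$ be dual to the free $\C$-algebra on one generator. Then $O$ is an injective cogenerator. If $\D$ is entropic, our varieties of behaviors are those of \cite{AMMU}.
\end{proposition}

\begin{examples}\label{E:main}
The following cases lie outside the assumptions of \cite{AMMU} and \cite{UACM}.

(a) Let $\D$ be the modules over a commutative noetherian ring $R$, and let the finitely generated modules be small. Small monoids are the module-finite $R$-algebras. Take for $O$ the direct sum of the injective hulls of the modules $R/\mathfrak p$, with $\mathfrak p$ prime. Then $O$ is injective, and the injective hull of each small module is a finite direct sum of such hulls \cite[\S3]{Lam}. So the Eilenberg property holds. For a field we get $O=R$ and Reutenauer's theorem. For $R=\Z$ we get $O=\mathbb Q\oplus\mathbb Q/\Z$.

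(b) For $R=O=\Z$, condition (I) fails, but Theorem~\ref{T:all} still applies. Here $\bigcap_i\ker L_i\seq\ker L$ means that some $kL$ with $k\ge1$ is an integer combination of the $L_i$. Hence the varieties of $\Z$-rational series in which $kL\in V\Sigma$ implies $L\in V\Sigma$ correspond to the pseudovarieties generated by torsion-free rings.

(c) Let $\D$ be the distributive lattices, let the finite ones be small, and let $O=\{0<1\}$. This variety is not entropic and has non-surjective epimorphisms, but $O$ is an injective cogenerator by Birkhoff's representation theorem. The operations are just the projections and the two constants. In every $\D$-monoid, expanding $(u\vee u')(v\wedge v')$ in two ways gives
\[ (uv\wedge uv')\vee(u'v\wedge u'v')=(uv\vee u'v)\wedge(uv'\vee u'v'). \]
So the derivatives $u^{-1}L$ of a behavior form a chain; such languages are called \emph{Ferrers languages} \cite{KP}. Conversely, a regular Ferrers language is recognized by the $\D$-monoid of monotone self-maps of this finite chain. Thus pseudovarieties of finite distributive lattice-ordered monoids correspond to the classes of regular Ferrers languages that contain $\emptyset$ and $\Sigma^*$ and are closed under (b) and (c).
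\end{examples}

\section{Necessity of the Conditions}

To prove a converse we must encode the relations of a given algebra by identities of monoids. The difficulty is that identities are closed under all substitutions, including those which erase letters or replace them by sums.

\subsection{Semimodules}

Let $\D$ be the variety of semimodules over a commutative semiring $S$. Then $F\Sigma$ is the $S$-algebra of noncommutative polynomials. The following lemma is our main tool. Its proof is in the appendix.

\begin{lemma}\label{L:test}
Let $A$ be small and $a_1,\dots,a_m\in A$ with $m\ge1$. There exist a finite alphabet $\Gamma$, polynomials $x_0,\dots,x_m\in F\Gamma$ and a linear map $\lambda:F\Gamma\to A$ such that
\begin{itemize}
\item[(i)] $\Syn\lambda$ is small, $\lambda(x_0)=0$, and $\lambda(x_j)=a_j$ for $j\geq1$;
\item[(ii)] for every monoid endomorphism $f$ of $F\Gamma$ and all $u,v\in F\Gamma$ there are $c\in S$ and $d\in A$ with
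\[ \bigl(\lambda(uf(x_j)v)\bigr)_{j=0}^m=(d,\;ca_1+d,\;\dots,\;ca_m+d). \]
\end{itemize}
\end{lemma}

\begin{theorem}\label{T:semi}
For semimodules over a commutative semiring $S$, the Eilenberg property holds iff \textup{(I)} and \textup{(B)} hold. If $S$ is a ring, or if all small semimodules are finite, it holds iff $O$ is an injective cogenerator.
\end{theorem}

\begin{proof}
Sufficiency is Theorem~\ref{T:main}.

(1) \emph{\textup{(S)} implies \textup{(I)}.} Let $A\seq O^n$ be small with generators $a_1,\dots,a_m$, and let $g:A\to O$ be linear. Apply Lemma~\ref{L:test}. Let $R\seq O^{m+1}$ consist of all tuples
\[ (d,\;t(a_1)+d,\;\dots,\;t(a_m)+d) \]
with $d\in O$ and $t:O^n\to O$ linear. It is closed under every linear map $O^k\to O$, applied coordinatewise. Let $V\Sigma$ consist of the recognizable behaviors $L$ such that
\[ \bigl(L(uf(x_j)v)\bigr)_{j=0}^m\in R \]
for all monoid morphisms $f:F\Gamma\to F\Sigma$ and all $u,v\in F\Sigma$. Then $V$ is a variety. If $\pi_i:A\to O$ are the projections, then $\pi_i\lambda\in V\Gamma$ by Lemma~\ref{L:test}. Since $\bigcap_i\ker(\pi_i\lambda)=\ker\lambda\seq\ker(g\lambda)$, condition (S) gives $g\lambda\in V\Gamma$. Taking $f=\mathrm{id}$ and $u=v=1$ we get $(0,g(a_1),\dots,g(a_m))\in R$. So $g$ is the restriction of a linear map $O^n\to O$.

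(2) \emph{\textup{(G)} implies \textup{(B)}.} Let $A$ be small and balanced with respect to $a_1,\dots,a_m$. Apply Lemma~\ref{L:test}, and let $W$ be the pseudovariety generated by $\Syn\lambda$. By (G) we have $W=\Syn\Rec W$. So Lemma~\ref{L:div} yields $K=\langle K_1,\dots,K_r\rangle:F\Gamma\to O^r$, with each $K_k$ in $\Rec W$, such that $\ker K\seq\ker e_\lambda\seq\ker\lambda$.

Suppose that $\sum s_ja_j=\sum s'_ja_j$. Then $\sum s_j$ and $\sum s'_j$ act equally on $A$. Put $p=\sum s_jx_j$ and $q=\sum s'_jx_j$. By Lemma~\ref{L:test}(ii), $\lambda(uf(p)v)=\lambda(uf(q)v)$ for all $f,u,v$. Every monoid morphism $F\Gamma\to\Syn\lambda$ has the form $e_\lambda f$, so $p=q$ is an identity of $\Syn\lambda$, and thus of $W$. Consequently $K(p)=K(q)$. This shows that $a_j\mapsto K(x_j)$ defines a linear map $A\to O^r$. It is injective because $\ker K\seq\ker\lambda$ and $\lambda(x_j)=a_j$.

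(3) \emph{In the two special cases, \textup{(I)} and \textup{(B)} imply \textup{(C)}.} Let $A$ be small with generators $a_1,\dots,a_m$, and put $\alpha=(a_1,\dots,a_m)\in A^m$. Let $A^+\seq A\times A^m$ be generated by $(0,\alpha)$ and all $(a_j,\alpha)$. Scalars that agree on $\alpha$ agree on $A^+$, so $A^+$ is balanced and hence separated. If $S$ is a ring, then $a\mapsto(a,0)$ embeds $A$ into $A^+$ and we are done.

For general $S$ we claim that every linear map $\varphi:A_0\to O$ on a subsemimodule $A_0\seq A$ extends to $A$. Let $\pi:A^+\twoheadrightarrow A$ be the projection. Since $A^+$ is separated, (I) extends $\varphi\pi$ from $\pi^{-1}[A_0]$ to a map $\psi:A^+\to O$. We have $\psi(0,\alpha)=0$. So if $(a,s\alpha)$ and $(a,s'\alpha)$ lie in $A^+$, then
\[ \psi(a,s\alpha)=\psi(a,(s+s')\alpha)=\psi(a,s'\alpha). \]
Thus $\psi$ factorizes through $\pi$, which proves the claim.

Now let $A$ be finite. We may assume that it is subdirectly irreducible, with least nontrivial congruence $\mu$. It suffices to find a balanced $A_0\seq A$ on which $\mu$ is nontrivial. Indeed, an embedding $A_0\to O^n$ then extends to a map $A\to O^n$ whose kernel does not contain $\mu$, and which is therefore injective.

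Choose distinct $b,b'$ with $(b,b')\in\mu$. Cyclic semimodules are balanced, so we may assume that $\mu$ is trivial on $Sb$ and on $Sb'$. A relation $sb+tb'=s'b+t'b'$ implies that $(s+t)b$ and $(s'+t')b$ are $\mu$-related, hence equal, and likewise for $b'$. So $A_0=Sb+Sb'$ is balanced.
\end{proof}

\begin{corollary}
Let $R$ be a commutative noetherian ring. Then $\Rec$ is a bijection between pseudovarieties of module-finite $R$-algebras and classes of rational series over $R$ closed under linear combinations, derivatives and preimages iff $R$ is quasi-Frobenius.
\end{corollary}

\begin{proof}
Take $O=R$. The recognizable behaviors are then the rational series \cite[Chap.~1]{BR}. For $n=1$, condition (I) is Baer's criterion. It makes $R$ self-injective, which for a noetherian ring means quasi-Frobenius. Conversely, a quasi-Frobenius ring is self-injective and every finitely generated module over it embeds into some $R^n$ \cite[\S15]{Lam}.
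\end{proof}

For example, the correspondence holds over $\Z/n\Z$ for $n\geq1$. It fails over $\Z$ and over the finite ring $\Z_2[x,y]/(x,y)^2$.

\subsection{Ordered structures}

In this subsection the finite algebras are small.

\begin{proposition}
For $\D=\Pos$ the Eilenberg property holds iff $O$ is an injective cogenerator. For finite $O$ this means that $O$ is a lattice with at least two elements.
\end{proposition}

\begin{proof}
The pseudovariety defined by $x\le1$ is nontrivial but has no nontrivial discrete member. So (G) forces $O$ to contain a two-element chain, which gives (C).

Assume (S). Let $A=\{a_0,\dots,a_m\}\seq O^n$, with repetitions if necessary so that $m\ge2$. Put $w_j=x^jyx^{m-j}$, and define $\lambda:\{x,y\}^*\to A$ by $\lambda(w_j)=a_j$ and $\lambda(w)=a_0$ for all other words. Let $f$ be an endomorphism of $\{x,y\}^*$ and let $u,v$ be words. If $f$ erases a letter, then $f(w_j)$ does not depend on $j$. If $f$ erases no letter and $uf(w_j)v=w_k$ for some $j,k$, then counting letters gives $u=v=1$ and $f=\mathrm{id}$. So the tuple $(\lambda(uf(w_j)v))_j$ is always constant or equal to $(a_j)_j$.

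Let $R$ consist of the tuples $(t(a_j))_j$ with $t:O^n\to O$ monotone; it contains all constant tuples. Step (1) of the preceding proof, with this $R$ and the $w_j$ in place of the $x_j$, now gives (I).

If $O$ is finite, (I) and (C) make it a nontrivial retract of a power of the two-element chain, hence a lattice. Conversely, monotone maps into a finite lattice extend along embeddings.
\end{proof}

For sets and pointed sets, $O$ is an injective cogenerator as soon as $|O|\ge2$. So for each of the five categories $\D$ used in \cite{AMMU}, and for every choice of $O$, the Eilenberg property is equivalent to $O$ being an injective cogenerator. This equivalence does not extend to all entropic varieties.

\begin{example}\label{E:exotic}
Let $\D$ be the variety of posets with a monotone idempotent operation $e$. Let $E=\{0<1\}^2$ with $e(x,y)=(y,y)$. The morphisms $A\to E$ are the maps $a\mapsto(\chi(a),\chi(ea))$ with $\chi:A\to\{0<1\}$ monotone, so $E$ is injective. The subalgebras $O_1=\{x\ge y\}$ and $O_2=\{x\le y\}$ are retracts of $E$, via $(x\vee y,y)$ and $(x\wedge y,y)$. Hence $O=O_1\times O_2$ satisfies (I).

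Let $a\not\le b$ in a finite algebra. If $a\not\le eb$, the map $\chi(z)=[a\le z]$ induces a morphism $h$ to $O_1$ with $h(a)\not\le h(b)$. If $ea\not\le b$, the map $\chi(z)=[z\not\le b]$ induces one to $O_2$. So an algebra is separated unless it has elements with
\begin{equation}\label{eq:bad}
a\not\le b,\qquad a\le eb,\qquad ea\le b.
\end{equation}
Such elements are not fixed by $e$, so they belong to every generating set. In a balanced algebra we would get $z\le ez\le z$ for all $z$, contradicting \eqref{eq:bad}. Thus (B) holds, and so does the Eilenberg property.

However, $a=(1,0)$ and $b=(0,1)$ satisfy \eqref{eq:bad} in $E$. Since $e\le\mathrm{id}$ in $O_1$ and $e\ge\mathrm{id}$ in $O_2$, every $h:E\to O$ has $h(a)\le h(b)$. So (C) fails. By Proposition~\ref{P:predual}, no preduality has this algebra $O$ as its output algebra.
\end{example}

\section{Counting Eilenberg Theorems}

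In this section the finite algebras are small. Varieties are counted up to term equivalence, and a constant is not distinguished from the corresponding constant unary operation. We use the theorem of Burris and Willard \cite{BW}: as $A$ ranges over all algebras on a fixed finite set, only finitely many sequences $(\mathrm{Hom}(A^k,A))_{k\ge1}$ occur.

\begin{theorem}\label{T:finite}
For each finite set, only finitely many locally finite varieties $\D$ with surjective epimorphisms have an injective cogenerator $O$ on that set. In particular, only finitely many predual pairs $(\C,\D)$ satisfy the assumptions of \cite{AMMU} for a given finite set of outputs.
\end{theorem}

\begin{proof}
By (C) and local finiteness, $O$ generates $\D$. So $\D$ is determined by the order of $O$ and its clone $T$ of term operations. Let $K$ be the set of all morphisms $O^k\to O$ with $k\ge1$. It consists of the monotone maps commuting with $T$. There are finitely many orders, so by \cite{BW} there are finitely many possibilities for $K$. We show that $K$ determines $T$: every $h:O^n\to O$ commuting with $K$ lies in $T$.

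Put $X=O^n$. The $n$-ary term operations form the subalgebra $A\seq O^X$ generated by the projections $\pi_1,\dots,\pi_n$. Let $A'\seq O^X$ be generated by $A$ and $h$. Every morphism $c:A'\to O$ extends to $O^X$ by (I). The extension commutes with $h$, which means
\[ c(h)=h(c(\pi_1),\dots,c(\pi_n)). \]
So morphisms $A'\to O$ are determined by their restrictions to $A$. The same is true of morphisms into any algebra of $\D$, because the images of two such morphisms generate a finite, hence separated, subalgebra. Thus $A\hookrightarrow A'$ is an epimorphism, and $h\in A$.

For predual pairs apply Proposition~\ref{P:predual}. The variety $\C$ is determined by $\D$ and $O$, since its $n$-ary terms correspond to the morphisms $O^n\to O$.
\end{proof}

For languages we can list all cases, without assuming local finiteness, surjective epimorphisms or duality.

\begin{theorem}\label{T:two}
Let $\D$ be entropic and $|O|=2$. Then the Eilenberg property holds iff $O$ is an injective cogenerator. This happens iff the finite algebras of $\D$ are those of one of the nine varieties below, up to exchanging the outputs, reversing the order, and omitting an order that is determined by the operations.
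\end{theorem}

\begin{center}
\begin{tabular}{ll}
\hline
$\D$ & operations on languages\\
\hline
sets & $\cup$, complement, $\emptyset$\\
pointed sets & $\oplus$, $\cap$, $\emptyset$\\
posets & $\cup$, $\cap$, $\emptyset$, $\Sigma^*$\\
posets with bottom & $\cup$, $\cap$, $\emptyset$\\
join-semilattices & $\cup$, $\emptyset$, $\Sigma^*$\\
join-semilattices with bottom & $\cup$, $\emptyset$\\
join-semilattices with top & $\cup$, $\Sigma^*$\\
affine spaces over $\Z_2$ & $\oplus$, $\emptyset$, $\Sigma^*$\\
vector spaces over $\Z_2$ & $\oplus$, $\emptyset$\\
\hline
\end{tabular}
\end{center}

\noindent The right column generates the morphisms $O^n\to O$, and $\oplus$ is symmetric difference. Each row comes from a standard duality, and six of them appear in \cite{AMMU}. The content of the theorem is that the list is complete. Its proof is in the appendix.

\section{Conclusions and Future Work}

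An Eilenberg theorem for $\D$-monoids needs no dual variety and no local finiteness. It suffices that the output algebra satisfies (I) and (B). We proved these conditions necessary for semimodules, for posets, and for entropic varieties with two outputs.

We have not proved them necessary for every entropic variety. That would require a counterpart of Lemma~\ref{L:test} for varieties that have non-unary operations but no addition. We also leave open whether Theorem~\ref{T:finite} holds for entropic varieties with non-surjective epimorphisms, and whether the converse results extend to algebras for a monad.

\appendices
\section{Proofs}

\begin{proof}[Proof of Proposition \ref{P:predual}]
Under the duality, $O^n$ corresponds to the free $\C$-algebra on $n$ generators, and the dual of a finite $A\in\D$ has the underlying set $\D(A,O)$. Every finite $\C$-algebra is a coequalizer of two morphisms between finitely generated free algebras. Dually, every finite $A$ is an equalizer of two morphisms $O^n\to O^k$, which gives (C).

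Let $m:A\to O^n$ be an embedding. Factorizing its dual into a surjection and an injection, we get $m=m'e$, where the dual of $m'$ is surjective and $e$ is an epimorphism among finite algebras. By local finiteness $e$ is an epimorphism of $\D$, hence surjective. As $m$ is an embedding, $e$ is an isomorphism. So the dual $\D(O^n,O)\to\D(A,O)$ of $m$ is surjective, which is (I).

Let $O_\C$ be dual to the free $\D$-algebra on one generator; as in \cite{AMMU}, it has the same underlying set as $O$. The duality identifies its $n$-ary term operations with the morphisms $O^n\to O$. So closure under our operations means forming a $\C$-subalgebra of $O_\C^{\Sigma^*}$. For entropic $\D$, the recognizable behaviors are the regular ones, because the free algebra on a finite monoid is a finite $\D$-monoid. Derivatives and preimages are defined as in \cite{AMMU}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:test}]
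(1) \emph{A substitute for $-1$.} Let $\alpha\in A^r$ be a tuple of generators of $A$. The subsemimodule of $A^r\times A^r$ generated by all $(\alpha,k\alpha)$ with $k\in\mathbb N$ is small, hence finitely generated. So
\[ (\alpha,n\alpha)=\sum_{k<n}s_k(\alpha,k\alpha) \]
for some $n\ge1$ and $s_k\in S$. As operators on $A$ we thus have $\sum s_k=1$ and $\sum ks_k=n$. With $z=\sum(n-k-1)s_k$ it follows that
\[ n=\sum ns_k=n+\sum(n-k)s_k=n+1+z. \]
Put $\nu=(n-1)+nz$ and $o=1+\nu=n(1+z)$. Iterating the last equation gives $n+o=n$, and adding $nz$ gives
\begin{equation}\label{eq:o}
oa+oa=oa\qquad\text{for all } a\in A.
\end{equation}
Let $\sgn(k)$ be $1$ for even $k$ and $\nu$ for odd $k$. Then $\sgn(k)+\sgn(k+1)=o$.

(2) \emph{The construction.} Let $\Gamma=\{p_0,q_0,\dots,p_m,q_m\}$. Call $p_iq_i$ \emph{block $i$}, and $q_ip_i$ its \emph{reversal}. An \emph{arrangement} $\pi$ puts the $m+1$ blocks into the positions $0,\dots,m$, one in each. For $\rho\seq\{0,\dots,m\}$, the \emph{block word} $[\pi,\rho]$ is obtained by concatenating the blocks in this order, reversing block $i$ iff $i\in\rho$.

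A word is \emph{special} if it is of the form $[\pi,\emptyset]$ with block $0$ in a position $k\ge1$. In this case we put $\lambda([\pi,\emptyset])=a_k$. On all other words $\lambda$ is $0$. Only finitely many derivatives of $\lambda$ are nonzero, so $\Syn\lambda$ embeds into a finite power of $A$ and is small.

For $j\geq 1$ fix an arrangement $\pi_j$ with block $0$ in position $j$ and block $1$ in position $0$. Let $\pi'_j$ arise from it by exchanging these two blocks. With $Q$ the set of non-special block words, put
\begin{align*}
x_0&=\sum_{w\in Q}ow,\qquad x_j=x_0+y_j,\\
y_j&=\sum_\rho\bigl(\sgn(|\rho|)\,[\pi_j,\rho]+\sgn(|\rho|+1)\,[\pi'_j,\rho]\bigr).
\end{align*}
The only special word in $x_j$ is $[\pi_j,\emptyset]$, with coefficient $1$. This proves (i).

(3) \emph{Reduction to words.} The tuples of the form required in (ii) make up a subsemimodule of $A^{m+1}$. Every block word contains each letter exactly once, and $S$ is commutative. Hence
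\[ f(x_j)=\sum_g c_g\,g(x_j), \]
where $g$ ranges over finitely many endomorphisms of $\Gamma^*$, and the $c_g\in S$ do not depend on $j$. Explicitly, $c_g$ is the product over all $\gamma\in\Gamma$ of the coefficient of $g(\gamma)$ in $f(\gamma)$. So we may assume that $f$ is an endomorphism of $\Gamma^*$ and that $u,v$ are words.

Write $\kappa(x)=\lambda(uf(x)v)$ and $d=\kappa(x_0)$. By \eqref{eq:o},
\begin{equation}\label{eq:absorb}
d+o\kappa(w)=d\qquad\text{for all } w\in Q.
\end{equation}
We must find $c$ with $d+\kappa(y_j)=d+ca_j$ for all $j\geq1$.

(4) \emph{Suppose that $f$ erases a letter of block $i$.} For $i\notin\rho$, the words $[\pi,\rho]$ and $[\pi,\rho\cup\{i\}]$ have the same image under $f$. For $\pi\in\{\pi_j,\pi_j'\}$ their coefficients in $y_j$ add up to $o$, and the second word lies in $Q$. So $\kappa(y_j)$ is a sum of terms $o\kappa(w)$ with $w\in Q$. By \eqref{eq:absorb} we can take $c=0$.

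(5) \emph{Suppose that $f$ erases no letter.} If $uf(w)v$ is special for no block word $w$, take $c=0$. Otherwise, comparing lengths shows that $u=v=1$ and that $f$ is a permutation of $\Gamma$ mapping each block to a block or its reversal. So there is a unique $\rho_0$, independent of $\pi$, for which $f([\pi,\rho_0])$ has no reversed block. Let $i$ be the block that $f$ maps to block $0$ or its reversal, and put $a_0=0$. Then $\kappa([\pi,\rho])=0$ for $\rho\ne\rho_0$, and $\kappa([\pi,\rho_0])=a_k$, where $k$ is the position of block $i$ in $\pi$.

If $i=0$, then $\kappa(y_j)=\sgn(|\rho_0|)\,a_j$. If $i=1$, then $\kappa(y_j)=\sgn(|\rho_0|+1)\,a_j$. In both cases the scalar does not depend on $j$. If $i\ge2$, then block $i$ has the same position in $\pi_j$ and $\pi'_j$, so $\kappa(y_j)=o\kappa([\pi'_j,\rho_0])$. The word $[\pi'_j,\rho_0]$ lies in $Q$, since it has block $0$ in position $0$. By \eqref{eq:absorb} we can take $c=0$.
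\end{proof}

\begin{proof}[Proof of Theorem \ref{T:two}]
(1) In each of the nine varieties $O$ is an injective cogenerator. This is clear for sets, pointed sets, affine spaces and vector spaces. In the other five, the morphisms $x\mapsto[x\not\le b]$ give (C). A morphism from a finite semilattice to $O$ is constantly $1$ or has this form, so it extends. A monotone map into $O$ is extended by taking the down-set generated by its zeros. By Theorem~\ref{T:main}, it remains to show that (G) puts $\D$ on the list.

(2) Assume (G). Then every finite monoid satisfies all (in)equations of $O$. Let $A\in\D$ have $n$ elements. In the variety generated by $A$, the free algebra on the cyclic group $\Z_n$ is a finite $\D$-monoid, and $A$ is a quotient of its underlying algebra. So $A$ lies in the variety generated by $O$. As (G), (I) and (C) concern only finite algebras, we may assume that $O$ generates $\D$.

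(3) Let $T$ be the clone of $O$. Its members commute with each other and with themselves. By Post's classification \cite{Post}, every clone on $\{0,1\}$ either consists of affine functions, or of disjunctions and constants, or of conjunctions and constants, or else contains the majority function, $x\vee(y\wedge z)$ or $x\wedge(y\vee z)$. The majority function does not commute with itself on the matrix with rows $110$, $011$, $000$. Nor does $x\vee(y\wedge z)$ on the matrix with rows $000$, $100$, $011$, and the third function is its dual. Moreover, a constant commutes neither with the other constant nor with negation. So $T$ is generated
\begin{itemize}
\item[($\alpha$)] by at most one constant and at most one of $\vee$, $\wedge$ and $x\oplus y\oplus z$, or
\item[($\beta$)] by negation, alone or with $x\oplus y\oplus z$.
\end{itemize}

In case ($\beta$), the map $\oplus:O^2\to\Z_2$ has as its image a two-element algebra in which negation acts as the identity. With addition as its multiplication, this is a $\D$-monoid. The pseudovariety it generates satisfies $\neg x=x$, so its members have no morphism to $O$. This contradicts (G).

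(4) In case ($\alpha$), an unordered $\D$ is on the list. Let $\D$ be ordered. If $T$ contains $m=x\oplus y\oplus z$, then all algebras are discrete, since $x\le y$ implies $y=m(y,x,x)\le m(y,y,x)=x$. So suppose that $m\notin T$.

If $O$ is a chain and $T$ contains $\vee$ or $\wedge$, the order of each algebra is its semilattice order or the reverse, and can be omitted. If $O$ is a chain and $T$ contains neither, we get posets, possibly with a bottom or a top.

Finally, suppose that $O$ is discrete, so that all separated monoids are discrete. Ordering $O$ by $0<1$ gives a quotient $O'\in\D$. If $T$ consists of projections, the pseudovariety defined by $x\le1$ contradicts (G). Otherwise $O'$ satisfies $x\le t$ or $t\le x$, where $t$ is $x\vee y$, $x\wedge y$ or a constant, and only trivial discrete algebras of $\D$ satisfy this inequation. In the variety generated by $O'$, the free algebra on the group $\Z_2$ is a nontrivial finite $\D$-monoid. The pseudovariety it generates has no nontrivial separated member, again contradicting (G).
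\end{proof}

\end{document}
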